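\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WW}{\overrightarrow{\mathcal{W}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hn}{\widehat{\nu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[A CLT for the Wasserstein correlation]{A central limit theorem for the Wasserstein correlation on Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiesel's Wasserstein correlation measures association by the mean Wasserstein distance between the conditional and the marginal law of a response. He left open the null distribution of its estimator and its estimation on general Polish spaces. We solve both problems. Under independence his plug-in estimator is asymptotically normal in every dimension, for every non-degenerate response law and every covariate with bounded density. On arbitrary Polish spaces we construct an estimator that is strongly consistent under a first moment, and asymptotically normal under independence and a second moment. We also find the exact limit of this universality: with $K$ cells for the covariate and $L$ for the response, normality holds for all metrics if and only if $L=o(K\log^2K)$. The main tool is a lower bound on the variance of empirical Wasserstein distances that does not depend on the geometry of the space.
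\end{abstract}

\maketitle

\section{Introduction}

Suppose that $(X_1,Y_1),\dots,(X_N,Y_N)$ are independent draws from a law $\pi$ with marginals $\mu$ and $\nu$. Chatterjee \cite{C21} asked for a sample coefficient with three properties:
\begin{enumerate}[(i)]
\item it has a simple form;
\item its limit is $0$ exactly under independence, and $1$ exactly when $Y$ is a function of $X$;
\item it has a simple limit distribution under independence.
\end{enumerate}
He gave one for real variables, and \cite{DGS} treats spaces that carry a suitable kernel. Wiesel \cite{W} proposed the Wasserstein correlation, which needs only a metric and whose population version has the extreme values in (ii) on every Polish space. He estimated it on $[0,1]^d$ by the adapted empirical measure of \cite{BBBW}. In \cite[Section 8]{W} he asked for an estimator on general Polish spaces and for the asymptotic distribution under independence. His simulations suggested that no central limit theorem holds \cite[Appendix B]{W}.

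We show that it does hold, and that after an adaptation of the estimator it holds on every Polish space. This may be unexpected. The estimator is an average of empirical Wasserstein distances between nearly equal measures, and the fluctuations of such distances depend strongly on the geometry. Their first-order terms also cancel in the average. Our proof does not determine these fluctuations. It bounds their nonlinear part from below, uniformly over all metrics. When both variables are discretised equally finely, the bound suffices with a logarithmic factor to spare.

\section{Notation and main results}

Let $\mathcal X,\mathcal Y$ be complete separable metric spaces. We denote both metrics by $\rho$ and base points by $o$. We write $\W$ for the $1$-Wasserstein distance and $\pi_x$ for the law of $Y$ given $X=x$. Throughout, $\nu$ has a finite first moment and is not a Dirac measure. The Wasserstein correlation and the adapted Wasserstein distance are
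\begin{align*}
\WW(\pi)&=\frac{\int\W(\pi_x,\nu)\,\mu(dx)}{\int\rho\,d(\nu\otimes\nu)},\\
\mathcal{AW}(\pi,\tilde\pi)&=\inf_\gamma\int\big[\rho(x,\tilde x)+\W(\pi_x,\tilde\pi_{\tilde x})\big]\,\gamma(dx,d\tilde x),
\end{align*}
where $\gamma$ runs over the couplings of the first marginals.

All our estimators have the same form. The covariates determine a partition of $[N]=\{1,\dots,N\}$ into \emph{blocks} $B_1,\dots,B_J$, and each response $Y_n$ is replaced by a quantised value $Y_n'$. Let $\hn$ and $\hn_j$ be the empirical laws of $(Y_n')_{n\le N}$ and $(Y'_n)_{n\in B_j}$, and put
\begin{equation}\label{eq:est}
\WW_N=\frac{\sum_j\frac{|B_j|}{N}\,\W(\hn_j,\hn)}{\int\rho\,d(\hn\otimes\hn)}\in[0,1],
\qquad Z_N=\frac{\WW_N-e_N}{\sigma_N},
\end{equation}
with $0/0=0$. Here $e_N$ and $\sigma_N$ are the mean and standard deviation of $\WW_N$ over all permutations of $(Y_n')$, so they are functions of the data. Let $\kappa_N$ be the Kolmogorov distance between the permutation law of $Z_N$ and $\mathcal N(0,1)$.

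Our quantisers depend only on the empirical law of the responses. Under independence, the permutation law is therefore the conditional law given that empirical law and the covariates. Hence $\kappa_N\to0$ in probability implies $Z_N\Rightarrow\mathcal N(0,1)$.

The \emph{grid estimator} of \cite{W} is defined for $\mathcal X=\mathcal Y=[0,1]^d$ with the Euclidean metric. Divide $[0,1]^d$ into $K=K_N$ congruent cubes. A block consists of the indices whose covariates share a cube, and $Y_n'$ is the centre of the cube containing $Y_n$.

\begin{theorem}\label{thm:grid}
Let $\pi=\mu\otimes\nu$, where $\mu$ has a bounded density and $\nu$ is any non-Dirac law on $[0,1]^d$. If $K\to\infty$ and $K/N\to0$, then the grid estimator satisfies $Z_N\Rightarrow\mathcal N(0,1)$. Moreover
\[
\kappa_N=O_P\Big(\Big(\frac1{\log K}+\frac KN\Big)^{1/8}\Big).
\]
\end{theorem}

On a general space we build cells from the data. Given $N$ points and $k\le N$, let $r(w)$ be the least radius for which the closed ball about $w$ contains at least $k$ of the points, counted with multiplicity. Visit the points in order of increasing $r$. Declare $w$ a \emph{centre} if its distance to every earlier centre exceeds $2r(w)$. Then assign each point to its nearest centre. All ties are broken by a fixed Borel total order. We call the resulting classes of indices the \emph{$k$-cells}. Each has at least $k$ members (Lemma \ref{lem:cells}).

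For the \emph{cell estimator}, take $m=\lceil N/K\rceil$ and form the $m$-cells of the covariates and of the responses separately. Let $X_n'$ and $Y_n'$ be the centres assigned to $X_n$ and $Y_n$. Cut each covariate cell, in the order of the indices, into blocks with sizes in $[m,2m)$.

\begin{theorem}\label{thm:polish}
Let $\mathcal X,\mathcal Y$ be arbitrary, and let $K\to\infty$ with $K\le\sqrt N$. The cell estimator has the following properties.
\begin{enumerate}[(i)]
\item $\WW_N\to\WW(\pi)$ almost surely, for every $\pi$. If $\mu$ also has a finite first moment, then $\mathcal{AW}\big(\pi,\frac1N\sum_n\delta_{(X_n',Y_n')}\big)\to0$ almost surely.
\item Let $\pi=\mu\otimes\nu$ with $\mu$ arbitrary. If $\int\rho(y,o)^p\,\nu(dy)<\infty$ for some $p\in[2,4]$ and $K\le N^{p/(p+4)}$, then $Z_N\Rightarrow\mathcal N(0,1)$. Almost surely $\kappa_N=O((\log K)^{-1/8})$.
\end{enumerate}
\end{theorem}

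\begin{corollary}\label{cor:test}
Let $\nu$ have a finite second moment, and use the cell estimator with $K=\lfloor N^{1/3}\rfloor$. Reject independence when $Z_N$ exceeds the standard normal $(1-\beta)$-quantile. Under independence the rejection probability tends to $\beta$. Under every alternative $Z_N\to\infty$ almost surely.
\end{corollary}

Next we determine how finely the response may be quantised. Call points $y_1,\dots,y_N$ \emph{$\alpha$-spread} if there are two sets of at least $\alpha N$ indices each whose points are at distance at least $\alpha$ from those of the other set. A \emph{$(K,L)$-table} consists of $N=Km$ points in a metric space of diameter at most one, where $m\ge K$. The points take at most $L$ values, each at least $K$ times. We split them uniformly at random into $K$ blocks of size $m$, and define $\WW_N$ and $\kappa_N$ as above.

\begin{theorem}\label{thm:sharp}
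\begin{enumerate}[(i)]
\item Every $\alpha$-spread $(K,L)$-table with $K\ge2$ satisfies
\[
\kappa_N\le C_\alpha\Big(K^{-1/4}+\frac{L}{K\log^2K}\Big)^{1/8},
\]
where $C_\alpha$ depends only on $\alpha$.
\item Suppose $\liminf_{K\to\infty} L_K/(K\log^2K)>0$. Then there are $\frac13$-spread $(K,L_K)$-tables for which no centring and scaling of $\WW_N$ converges to $\mathcal N(0,1)$, even along a subsequence.
\end{enumerate}
\end{theorem}

Without quantisation, normality fails even for a fixed law.

\begin{proposition}\label{prop:fail}
There are a compact metric space $\mathcal Y$ and a non-Dirac law $\nu$ on it with the following property. If $\pi=\mu\otimes\nu$, all blocks have at least $\sqrt N$ members and $Y_n'=Y_n$, then $Z_N\to0$ in probability along a subsequence.
\end{proposition}

Section \ref{sec:lit} compares these results with earlier work. Section \ref{sec:cons} proves consistency, Section \ref{sec:null} the central limit theorems, and Section \ref{sec:sharp} the last two statements. The longer auxiliary proofs are in the appendix. The letters $c,C$ denote positive constants that may change from line to line.

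\section{Discussion and literature review}\label{sec:lit}

The test in \cite{W} bounds $\WW_N$ by the $L^1$ statistic of Gretton and Gy\"orfi \cite{GG}. Its critical value contains an unspecified constant and has order $K/\sqrt N$. It therefore does not tend to zero for $K=\sqrt N$, the tuning used for estimation in \cite{W} when $d\ge2$. Theorem \ref{thm:grid} gives an asymptotically exact level over the whole range in which \cite{W} proves consistency. The histogram in \cite[Appendix B]{W} is drawn on the scale of the $L^1$ statistic, not on the scale $\sigma_N$, so it does not contradict our result.

Acciaio and Hou \cite{AH} extended consistency from the cube to $\mathbb R^d$. Ansari and Wiesel \cite{AW} obtain rates for related copula estimators. On general spaces one can transport Chatterjee's coefficient by a Borel isomorphism \cite{C22}, but its value then depends on that isomorphism. The metric coefficient of Chen, He and Chen \cite{CHC} has a normal null limit. Their theory assumes bounded nearest neighbour degrees in $\mathcal X$, and uses a directional limitedness condition on $\mathcal Y$ to characterise independence.

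The closest work is by Borgonovo, Figalli, Ghosal, Plischke and Savar\'e \cite{BFGPS}. They study general convex measures of association and estimators that bin the covariate, and their results include a central limit theorem under independence. We have not compared the hypotheses in detail. Proposition \ref{prop:fail} shows, however, that for our block sizes no theorem for the plug-in estimator with unquantised responses can have the generality of Theorem \ref{thm:polish}.

For a single empirical transport cost, null limit laws are known on finite spaces \cite{SM} and, for the quadratic cost, on the flat torus \cite{FM,F}. Those results use the structure of the space. Ours uses averaging over blocks instead.

Several ingredients have precedents. Proposition \ref{prop:clt} is a nonlinear relative of Hoeffding's combinatorial central limit theorem \cite{H}. Transport costs are tested against degenerate statistics in \cite{FM}. Tilting is a standard way to bound fluctuations from below; see \cite{C19}. The variance of Gaussian norms is studied in \cite{PV,V}, and the logarithmic gain in Theorem \ref{thm:sharp} is in the spirit of \cite{T}. The rule for choosing centres is adapted from Mettu and Plaxton \cite{MP}. The main new step is the rerouting inequality in Lemma \ref{lem:reroute}.

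\section{The cell estimator and its consistency}\label{sec:cons}

\begin{lemma}\label{lem:cells}
Each of the points $w$ lies within $2r(w)$ of its centre, and each $k$-cell has at least $k$ members.
\end{lemma}

\begin{proof}
The first claim follows from the selection rule. Distinct centres $w,w'$ satisfy $\rho(w,w')>2\max(r(w),r(w'))$. So every point in the closed ball of radius $r(w)$ about $w$ is assigned to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}(i)]
All limits in this proof are almost sure. Fix $R$ such that the ball of radius $R$ about $o$ has positive $\nu$-mass. Since $m/N\to0$, eventually
\begin{equation}\label{eq:rad}
r(Y_n)\le\rho(Y_n,o)+R\qquad\text{for all }n\le N.
\end{equation}
Given $\eps>0$, choose finitely many balls of radius $\eps$ and positive mass whose union $G$ satisfies $\int_{G^c}(\rho(y,o)+R)\,\nu(dy)\le\eps$. Eventually each ball contains $m$ responses, so $r\le2\eps$ on $G$. Lemma \ref{lem:cells} and the law of large numbers give the first of the limits
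\begin{equation}\label{eq:quant}
\frac1N\sum_n\rho(Y_n,Y_n')\to0,\qquad\frac1N\sum_n\big(1\wedge\rho(X_n,X_n')\big)\to0 .
\end{equation}
The second follows in the same way, and needs no truncation if $\mu$ has a first moment. In particular $\W(\hn,\nu)\to0$, and the denominator in \eqref{eq:est} converges to that of $\WW(\pi)$.

Let $j(n)$ be the block containing $n$. We claim that
\begin{equation}\label{eq:kernel}
\frac1N\sum_n\W(\hn_{j(n)},\pi_{X_n})\to0 .
\end{equation}
Choose a Borel map $\psi:\mathcal Y\to\mathcal Y$ of finite range with $\int\rho(y,\psi(y))\,\nu(dy)\le\eps$. View $P(x)=\psi_\#\pi_x$ as a probability vector, and let $\widehat P_j$ be the empirical law of $(\psi(Y_n))_{n\in B_j}$. By \eqref{eq:quant}, the left side of \eqref{eq:kernel} is at most
\[
2\eps+o(1)+\frac{C_\psi}N\sum_n|\widehat P_{j(n)}-P(X_n)|_1 .
\]
Let $\bar P_j$ be the average of $P(X_n)$ over $B_j$. Blocks have at least $\sqrt N$ members. Hoeffding's inequality given the covariates and the Borel--Cantelli lemma therefore yield $\max_j|\widehat P_j-\bar P_j|_1\to0$. For any bounded Lipschitz map $Q$, the value $Q(X_n')$ is constant on each block, so
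\[
\frac1N\sum_n|\bar P_{j(n)}-P(X_n)|_1\le\frac2N\sum_n|P(X_n)-Q(X_n')|_1\longrightarrow2\int|P-Q|_1\,d\mu .
\]
Such maps are dense in $L^1(\mu)$, which proves \eqref{eq:kernel}. The numerator in \eqref{eq:est} thus equals $\frac1N\sum_n\W(\pi_{X_n},\nu)+o(1)$, and $\WW_N\to\WW(\pi)$.

The proof of \eqref{eq:kernel} also applies to the uncut covariate cells. Now $\mathcal{AW}$ is the Wasserstein distance between the laws of the pair $(x,\pi_x)$ under the two measures. The empirical law of $(X_n,\pi_{X_n})$ converges in this distance when first moments are finite. Together with \eqref{eq:quant} and \eqref{eq:kernel} this proves the last assertion.
\end{proof}

\section{The limit law for independent marginals}\label{sec:null}

Fix points $y_1,\dots,y_N$ with empirical law $\hn$ and diameter $D$. We write $\rho(i,i')=\rho(y_i,y_{i'})$, $\delta_i=\delta_{y_i}$ and $\delta_B=\sum_{i\in B}\delta_i$. For a signed measure $\xi$ of total mass zero, let $\|\xi\|$ be the supremum of $\xi(f)$ over $1$-Lipschitz $f$. By Kantorovich duality this is the optimal transport cost between any two positive measures with difference $\xi$. Put
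\[
\xi_B=\delta_B-|B|\hn,\qquad h(B)=\|\xi_B\|,\qquad S=\sum_jh(B_j).
\]
The denominator in \eqref{eq:est} is invariant under permutations. So $Z_N$ is the standardisation of $S$, where $(B_j)$ is a uniformly random partition with given sizes $m_1\le\dots\le m_J$. We assume $J\ge2$.

For a uniform $m$-subset $B$ let $x_i=\mathbf 1\{i\in B\}$, and decompose
\[
h(B)=z_m+\sum_{i\in B}\ell_m(i)+g_m(B),\qquad V_m=\E g_m(B)^2 .
\]
Here $z_m=\E h(B)$, $\sum_i\ell_m(i)=0$, and $g_m$ is orthogonal to every $x_i$, hence also to constants. For equal blocks the linear terms cancel in $S$. The quantity to bound from below is therefore $V_m$.

\subsection{Normal approximation}
Let $r_j=m_j+\dots+m_J$. Put $\bar\ell_j=r_{j+1}^{-1}\sum_{k>j}m_k\ell_{m_k}$ for $j<J$, and $\bar\ell_J=\ell_{m_J}$. Define
\[
\varphi_j=g_{m_j}(B_j)+\sum_{i\in B_j}(\ell_{m_j}-\bar\ell_j)(i),\qquad s^2=\sum_j\E\varphi_j^2,\qquad\Lambda=\sum_j\E\varphi_j^4 .
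\]
By orthogonality, $s^2\ge\sum_jV_{m_j}$. The constants in the next four statements are absolute.

\begin{proposition}\label{prop:clt}
If $s>0$, then $\kappa_N\le C(\Lambda/s^4)^{1/8}$.
\end{proposition}

\begin{lemma}\label{lem:four}
We have $\E\varphi_j^4\le Cm_jD^2\,\E\varphi_j^2$. If $m_j\le N/2$, then also
\[
\E\varphi_j^4\le Cm_j(M_2\,\E\varphi_j^2+M_4),\qquad\text{where }M_p=\frac1N\sum_i\rho(y_i,o)^p .
\]
\end{lemma}

\subsection{Lower bounds for the variance}
In this subsection $2\le m\le N/4$. For distinct $a,b\in B$ put
\[
\Delta(B,a,b)=\|\xi_B+\delta_a-\delta_b\|+\|\xi_B-\delta_a+\delta_b\|-2\|\xi_B\|\ \in\ [0,2\rho(a,b)].
\]
Let $\Delta_m$ be its mean when $B$ is a uniform $m$-subset and $(a,b)$ is a uniform pair in $B$. Thus $\Delta_m/2$ is the mean cost of replacing one sample point by a copy of another. For a partition $\cC$ of $[N]$ into $|\cC|$ \emph{groups}, let
\[
\omega(\cC)=\frac1N\sum_{G\in\cC}\frac1{|G|}\sum_{i,i'\in G}\rho(i,i').
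\]

\begin{lemma}\label{lem:reroute}
Let $0<\lambda\le1$. If every group of $\cC$ has at least $\lambda N/m$ members, then
\[
\frac{z_m}m\le\frac{2\Delta_m}\lambda+C\Big(\omega(\cC)+\frac{D|\cC|}N\Big).
\]
\end{lemma}

\begin{proof}
Let $A=B\setminus\{b\}$. Given $A$, the indices $a$ and $b$ are independent and uniform on $A$ and $A^c$. For $i\in A$ put $\zeta_i=\delta_A+\delta_i-m\hn$, and let $z'=\E\|\zeta_a\|$. Then $\Delta_m=2(z'-z_m)$. The function
\[
t\mapsto\E\|\zeta_a+t(\delta_b-\delta_a)\|=\E\|\xi_B+(1-t)(\delta_a-\delta_b)\|
\]
is convex and symmetric about $t=1$, so its minimum is $z_m$. We bound it from above at $t=\lambda/4$.

Call $G\in\cC$ depleted if $|G\cap A|>|G|/2$. Not all groups are depleted. Partition $A^c$ into the sets $G\setminus A$ with $G$ not depleted, adding the leftover indices to one of them. Every part has at least $\lambda N/(2m)$ members. Let $u_b$ be the uniform law on the part containing $b$. The variable $|G\cap A|$ has mean and variance at most $|G|/4$, so $G$ is depleted with probability at most $4/|G|$. The expected number of leftover indices is thus at most $4|\cC|$, and
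\begin{equation}\label{eq:smear}
\E\|\delta_b-u_b\|\le\frac{2N\omega(\cC)+8D|\cC|}{N-m+1}.
\end{equation}

Now write
\[
\zeta_a=\Big[\Big(1-\frac mN\Big)\delta_A+\delta_a\Big]-\frac mN\delta_{A^c}.
\]
Both measures have the same total mass, which is at most $m$. Take an optimal plan between them, in the form $\frac mN\sum_{i\in A^c}\gamma_i\otimes\delta_i$ with probability measures $\gamma_i$ on $A$. Let $\bar\gamma_b=\int\gamma_i\,u_b(di)$.

By the lower bound on the sizes of the parts, $2t\int\gamma_i\otimes\delta_i\,u_b(di)$ is dominated by this plan. Removing it leaves a plan for $\zeta_a+2t(u_b-\bar\gamma_b)$. On average over $b$, the removed cost is at least $2t\|\zeta_a\|/m$. Hence
\[
\E\|\zeta_a+2t(u_b-\bar\gamma_b)\|\le(1-2t/m)\,z' .
\]
The average of $\bar\gamma_b$ over $b$ is a mixture, with deterministic weights, of $\delta_a$ and the uniform law on $A$. So convexity gives
\[
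\E\|\zeta_a+2t(\bar\gamma_b-\delta_a)\|\le(1-2t)z'+2t\,\E\int\|\zeta_i\|\,\bar\gamma_b(di)=z' .
\]
The measure $\zeta_a+t(\delta_b-\delta_a)$ is the average of the last two measures plus $t(\delta_b-u_b)$. Therefore
\[
z_m\le z'-tz'/m+t\,\E\|\delta_b-u_b\| .
\]
The claim follows from $z'\ge z_m$ and \eqref{eq:smear}.
\end{proof}

The cost of duplication can be detected by a quadratic statistic, and this forces $V_m$ to be large.

\begin{lemma}\label{lem:detect}
For every partition $\cC$,
\[
\Delta_m\le C\Big(\frac{\sqrt{|\cC|V_m}}m+\omega(\cC)+\frac{D|\cC|}N\Big).
\]
\end{lemma}

Suppose that the $y_i$ take at most $L$ values, each at least $N/m$ times. Grouping equal values in both lemmas gives, for every metric,
\begin{equation}\label{eq:key}
z_m\le C\big(\sqrt{LV_m}+DmL/N\big).
\end{equation}
On a Euclidean grid the condition on multiplicities can be dropped.

\begin{lemma}\label{lem:grid}
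If the $y_i$ are centres of the $K$ grid cubes of $[0,1]^d$, then
\[
z_m\le C_d\big(\sqrt{KV_m}+\sqrt m+mK/N\big).
\]
\end{lemma}

These bounds are useful when $z_m\gg\sqrt m$. A change of measure handles the opposite case, and the two cases combine as follows.

\begin{lemma}\label{lem:var}
Let the points be $\alpha$-spread and $m\ge16$. Suppose that $z_m\le C_1(\sqrt{LV_m}+\sqrt m)$, and that either $z_m\le\alpha^2m/4$ or $\log K\le m$. Then for $K\ge K_0$,
\[
V_m\ge c\,m\min\Big(K^{-1/2},\frac{\log K}L\Big),
\]
where $c$ and $K_0$ depend only on $\alpha$ and $C_1$.
\end{lemma}

\subsection{Proofs of the limit theorems}
We take $y_i=Y_i'$. For both estimators $\W(\hn,\nu)\to0$ almost surely. As $\nu$ is not a Dirac measure, the points are eventually $\alpha$-spread for some $\alpha=\alpha(\nu)>0$.

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Rounding to cubes of side $t\le1$ gives $z_m\le C(mt+\sqrt{mt^{-d}})$. So there is $m_0\ge16$, depending only on $\alpha$ and $d$, such that $z_m\le\alpha^2m/4$ for $m\ge m_0$. Lemmas \ref{lem:grid} and \ref{lem:var} then give
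\[
V_m\ge\frac{cm\log K}K\qquad\text{for }m_0\le m\le\min\big((N/K)^2,N/4\big).
\]
Blocks below this range contain at most $m_0K=o(N)$ indices. The block containing a given index has expected size at most $1+CN/K$. By Markov's inequality, blocks above the range contain $o_P(N)$ indices. Hence $s^2\ge cN\log K/K$ with probability tending to one. By Chernoff's bound, $m_J\le C(N/K+\log K)$ with probability tending to one. On these events Lemma \ref{lem:four} gives
\[
\frac\Lambda{s^4}\le\frac{Cm_J}{s^2}\le C\Big(\frac1{\log K}+\frac KN\Big),
\]
and Proposition \ref{prop:clt} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polish}(ii)]
The following holds almost surely for large $N$. By \eqref{eq:rad}, $\rho(Y_n',o)\le3\rho(Y_n,o)+2R$, so $M_2,M_p\le C$. Each atom of $\hn$ has mass at least $1/K$. Consequently
\[
\max_i\rho(y_i,o)\le CK^{1/p},\qquad D\le C\sqrt K,\qquad M_4\le CK^{4/p-1}.
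\]
There are at most $K$ values, each taken at least $m$ times. Also $m_j\ge m\ge\sqrt N\ge K$, so $m\ge N/m_j$. Thus \eqref{eq:key} gives $z_{m_j}\le C(\sqrt{KV_{m_j}}+\sqrt{m_j})$. Lemma \ref{lem:var} yields $s^2\ge cN\log K/K$. By Lemma \ref{lem:four},
\[
\frac\Lambda{s^4}\le\frac{Cm}{s^2}+\frac{CNK^{4/p-1}}{s^4}\le\frac C{\log K}+\frac{CK^{1+4/p}}{N\log^2K}\le\frac C{\log K}.
\]
Proposition \ref{prop:clt} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
The level follows from Theorem \ref{thm:polish}(ii) with $p=2$. For any $\pi$, rounding by the map $\psi$ of Section \ref{sec:cons} gives
\[
\frac{z_{m_j}}{m_j}\le\frac2N\sum_n\rho(Y_n',\psi(Y_n))+\frac{C_\psi}{\sqrt{m}} .
\]
Hence $e_N\to0$ almost surely. Since $\WW_N\in[0,1]$, also $\sigma_N^2\le e_N\to0$. Under an alternative $\WW_N\to\WW(\pi)>0$. So eventually $\WW_N\ne e_N$, which forces $\sigma_N>0$, and $Z_N\to\infty$.
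\end{proof}

\section{The sharp range of asymptotic normality}\label{sec:sharp}

Let $B'$ arise from a uniform $m$-subset $B$ by exchanging a uniform member for a uniform non-member. The pair $(B,B')$ is exchangeable. Write $F=F(B)$ and $F'=F(B')$. We use the Poincar\'e inequality \cite{DS} and, for $F>0$, the modified logarithmic Sobolev inequality \cite{CGM}:
\begin{equation}\label{eq:poin}
\Var F\le m\,\E(F-F')^2,\qquad\Ent F\le m\,\E\big[(F-F')(\log F-\log F')\big].
\end{equation}
Here $\Ent F=\E[F\log F]-\E F\log\E F$.

Since $g_m$ is orthogonal to $x_i-x_{i'}$, the difference $\ell_m(i)-\ell_m(i')$ is an average of differences $h(R\cup\{i\})-h(R\cup\{i'\})$. So $\ell_m$ and $\bar\ell_j$ are $1$-Lipschitz. As $\varphi_j=h(B_j)-z_{m_j}-\sum_{i\in B_j}\bar\ell_j(i)$, exchanging $i$ for $i'$ gives
\begin{equation}\label{eq:lip}
|\varphi_j-\varphi_j'|\le2\rho(i,i').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
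We may assume that $K$ is large, that $L$ is the exact number of values, and that $L\le K\log^2K$. Then $L\le m$ and $mL/N\le\log^2K\le C\sqrt m$. The blocks are equal, so each $\varphi_j$ has the law of $g=g_m(B)$, and $s^2=KV$ with $V=V_m$. If $V\ge mK^{-3/4}$, Lemma \ref{lem:four} gives $\Lambda/s^4\le CK^{-1/4}$.

Let $V<mK^{-3/4}$. Then \eqref{eq:key} and Lemma \ref{lem:var} force $V\ge cm\log K/L\ge c$. Take $F=(1+g^2)^2$. By \eqref{eq:lip} we have $|g-g'|\le2$, so $F/F'$ is bounded above and below. Therefore
\[
(F-F')(\log F-\log F')\le C(g^2-g'^2)^2\le C(g^2+g'^2).
\]
This gives $\Ent F\le CmV$. Also $\E F\le CmV$ by Lemma \ref{lem:four}.

The event $H=\{g^2>mK^{-1/4}\}$ has probability at most $K^{-1/2}$. Apply the entropy inequality $\E[Ff]\le\Ent F+\E F\log\E e^{f}$ with $f=\frac12(\log K)\mathbf 1_H$. Since $\E e^f\le2$, we obtain $\E[g^4\mathbf 1_H]\le CmV/\log K$. Moreover $\E[g^4\mathbf 1_{H^c}]\le mK^{-1/4}V$. Hence
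\[
\frac\Lambda{s^4}=\frac{\E g^4}{KV^2}\le\frac{Cm}{KV\log K}\le\frac{CL}{K\log^2K}.
\]
In both cases Proposition \ref{prop:clt} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Take the complete bipartite graph with sides $\{u,v\}$ and $H$, where $|H|=L-2$. We compute with the graph metric; halving it gives diameter one and does not change $\WW_N$. After adding a constant, a $1$-Lipschitz function has $f(u)=-f(v)=\theta\in[-1,1]$. The only other constraint is $|f|\le1-|\theta|$ on $H$. So
\[
\|\xi\|=\max\Big(|\xi(u)-\xi(v)|,\ \sum_{y\in H}|\xi(y)|\Big).
\]
Let $\hn$ give mass $(1-q)/2$ to each of $u,v$, and spread a rational mass $q$ evenly over $H$.

Fix $K$ and $q$, and let $N\to\infty$ through suitable multiples. By the combinatorial central limit theorem \cite{H}, $(\xi_{B_j}/\sqrt m)_j\Rightarrow(G_j-\bar G)_j$. Here the $G_j$ are independent centred Gaussian vectors with covariance $\mathrm{diag}(\hn)-\hn\hn^\top$, and a bar denotes the average over $j$. Put
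\[
a_j=\sum_{y\in H}|G_j(y)-\bar G(y)|,\qquad \Gamma_j=\frac{G_j(u)-G_j(v)}{\sqrt{1-q}} .
\]
The $\Gamma_j$ are independent standard normal variables. They are independent of $(a_j)$ because $\hn(u)=\hn(v)$. Thus $S/\sqrt m$ converges in law to
\[
S_K=\sum_ja_j+\sum_j\big(\sqrt{1-q}\,|\Gamma_j-\bar\Gamma|-a_j\big)_+ .
\]

Now let $K\to\infty$. Define $t\sim\sqrt{2\log K}$ by $\P(|\Gamma_1|>t)=1/K$. The mean $A=\E a_j$ is continuous in $q$ and of order $\sqrt{Lq}$. So we can choose $q$ with $|A/\sqrt{1-q}-t|\le t^{-2}$. Then $q=O(\log K/L)=O(1/(K\log K))$.

The array $\big((G_j(y)-\bar G(y))/\sqrt{\hn(y)}\big)$ is an orthogonal projection of a standard Gaussian array. As functions of the latter, $a_j$ is $\sqrt q$-Lipschitz and $\sum_ja_j$ is $\sqrt{Kq}$-Lipschitz. By Gaussian concentration, $t(\sum_ja_j-KA)$ is tight and $t\max_j|a_j-A|\to0$ in probability. Also $t\bar\Gamma\to0$ in probability, and $\#\{j:t(|\Gamma_j|-t)>-1\}$ is tight. Hence
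\[
t(S_K-KA)=t\Big(\sum_ja_j-KA\Big)+\sum_jt(|\Gamma_j|-t)_++o_P(1).
\]
The two leading terms are independent. Since $K\,\P(t(|\Gamma_1|-t)>x)\to e^{-x}$, the second converges to a sum of a Poisson$(1)$ number of standard exponential variables. By Cram\'er's decomposition theorem, every subsequential limit of $t(S_K-KA)$ is non-degenerate and not normal.

Finally choose $N=N(K)$ so large that we have a $(K,L)$-table and the laws of $tS/\sqrt m$ and $tS_K$ are within L\'evy distance $1/K$. The convergence of types theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fail}]
Let $\mathcal Y=\prod_{l\ge1}[0,1]^{n_l}$ with the metric
\[
\rho(y,y')=\max_l2^{-l}\min(1,2|y_l-y_l'|_\infty),
\]
and let $\nu$ be the product of Lebesgue measures. Put $n_1=1$. Given $n_1,\dots,n_{l-1}$, we choose $N_l$ and then $n_l$.

Divide the product of the first $l-1$ factors into cubes of side $2^{-l-1}$. Points of $\mathcal Y$ over equal or adjacent cubes are within distance $2^{-l}$. Any two laws on the set of cubes that are close enough to uniform can be coupled on equal or adjacent cubes. To see this, route their difference along a path through all cubes; each cube then sends out less mass than it holds. By Hoeffding's inequality we can choose $N_l>N_{l-1}$ so that, with probability at least $1-1/l$, the cube frequencies of all blocks are that close to uniform. The same then holds for their complements.

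Next choose $n_l$ so that, with probability at least $1-1/l$, any two of the $N_l$ responses have $l$-th components at sup-distance at least $1/2$. Distinct responses are then at least $2^{-l}$ apart. On both events
\[
\W(\hn_j,\hn)=(1-|B_j|/N_l)\,2^{-l}\qquad\text{for every }j .
\]
So with probability tending to one, $S$ takes a value determined by the block sizes. If this value has permutation probability $1-\eps$, Cantelli's inequality gives $|Z_{N_l}|\le\sqrt{\eps/(1-\eps)}$ when it is taken. As $\eps\to0$ in probability, the claim follows.
\end{proof}

\section{Outlook}

The centring $e_N$ and scale $\sigma_N$ are functions of the data, but we have no closed form for them, and in practice they would be simulated. Our error bounds are worst-case bounds and decay only logarithmically when $L=K$. We expect much faster convergence for regular Euclidean laws. We have not treated limit laws under dependence, Wasserstein distances of order above one, or the grid estimator with singular covariates.

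\appendix
\section{Remaining proofs}

We use the following fact \cite{Fi}. For a uniform $m$-subset, $L^2$ is the orthogonal sum of spaces $H_k$, $0\le k\le\min(m,N-m)$. The space $H_k$ is spanned by the products $\chi=\prod_{t\le k}(x_{i_t}-x_{j_t})$ over $2k$ distinct indices. In particular, $H_0\oplus H_1$ is the span of the $x_i$.

Let $B$ be a uniform $m$-subset of a uniform $r$-subset $R$. With $(m)_k$ the falling factorial,
\[
\E[\chi(B)\mid R]=\frac{(m)_k}{(r)_k}\chi(R),\qquad\E[\chi(R)\mid B]=\frac{(N-r)_k}{(N-m)_k}\chi(B).
\]
The composition of these two conditional expectations acts on $H_k$ as a scalar in $[0,(m/r)^k]$. Hence
\begin{equation}\label{eq:contract}
\|\E[F(B)\mid R]\|_2\le(m/r)^{k/2}\|F\|_2\qquad\text{if }F\perp H_0,\dots,H_{k-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
We rescale so that $s=1$, and we may assume that $\Lambda$ is below a small absolute constant. Let $\cF_j=\sigma(B_1,\dots,B_j)$ and $q_j=\|\varphi_j\|_4^2$, so that $\Lambda=\sum q_j^2$. Since the sizes increase, $\tau_j:=m_j/r_j\le1/(J-j+1)$. For $k\ge j$ and given $\cF_{j-1}$, the block $B_k$ is a uniform subset of the $r_j$ remaining indices, so \eqref{eq:contract} applies.

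Put $v_j=\E[\varphi_j\mid\cF_{j-1}]$ and $\eta_j=\varphi_j-v_j$. The conditional expectation of $\sum_k\sum_{i\in B_k}\ell_{m_k}(i)$ given $\cF_j$ equals $\sum_{i\in B_j}(\ell_{m_j}-\bar\ell_j)(i)$ plus an $\cF_{j-1}$-measurable term. Therefore
\[
S-\E S=\sum_j\eta_j+\mathcal R,\qquad\mathcal R=\sum_j\E[g_{m_j}(B_j)\mid\cF_{j-1}].
\]
By \eqref{eq:contract} with $k=2$ and H\"older's inequality, $\|\mathcal R\|_2\le\sum_j\tau_jq_j^{1/2}\le C\Lambda^{1/4}$.

Let $w_j=\E[\varphi_j^2\mid\cF_{j-1}]-\E\varphi_j^2$. For $j\le k$, conditioning on $\cF_{j-1}$ and using \eqref{eq:contract} twice gives $|\E w_jw_k|\le\sqrt{m_jm_k}\,q_jq_k/r_j$. The weighted Hardy inequality states that
\[
\sum_jm_j\Big(\frac1{r_j}\sum_{k\ge j}m_kf_k\Big)^2\le4\sum_jm_jf_j^2 .
\]
With $f_k=q_k/\sqrt{m_k}$ and the Cauchy--Schwarz inequality, it yields $\|\sum_jw_j\|_2^2\le4\Lambda$.

The map $F\mapsto\E[F(B_j)\mid\cF_{j-1}]-\E F$ has norm at most $\tau_j^{1/2}$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem, $\|v_j\|_3\le2\tau_j^{1/3}\|\varphi_j\|_3$. So $\|\sum_jv_j^2\|_{3/2}\le4\sum_j\tau_j^{2/3}q_j\le C\Lambda^{1/2}$. Altogether,
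\[
\Big\|\sum_j\E[\eta_j^2\mid\cF_{j-1}]-1\Big\|_{3/2}\le C\Lambda^{1/2},\qquad\sum_j\E|\eta_j|^3\le8\sum_j\|\varphi_j\|_2\,q_j\le8\Lambda^{1/2}.
\]
The Heyde--Brown inequality for martingales \cite{Ha} bounds the Kolmogorov distance of $\sum_j\eta_j$ from $\mathcal N(0,1)$ by
\[
C\Big(\sum_j\E|\eta_j|^3+\E\Big|\sum_j\E[\eta_j^2\mid\cF_{j-1}]-1\Big|^{3/2}\Big)^{1/4}\le C\Lambda^{1/8}.
\]
By Chebyshev's inequality, adding $\mathcal R$ costs at most $C\|\mathcal R\|_2^{2/3}\le C\Lambda^{1/6}$. The estimates above also give $\Var S=1+O(\Lambda^{1/4})$, so standardising costs $O(\Lambda^{1/4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:four}]
We drop the index $j$. Let $i\in B$ and $i'\notin B$ be the exchanged indices. By \eqref{eq:poin}, \eqref{eq:lip} and exchangeability,
\[
\E\varphi^2\le4m\,\E\rho(i,i')^2,\qquad\Var(\varphi^2)\le16m\,\E[\varphi^2\rho(i,i')^2].
\]
Since $\E\varphi^4=(\E\varphi^2)^2+\Var(\varphi^2)$, the first bound follows.

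Let $v_B$ be the average of $\rho(y_i,o)^2$ over $B$. It has mean $M_2$ and variance at most $M_4/m$. If $m\le N/2$, then $v_{B^c}\le2M_2$, so $\E[\rho(i,i')^2\mid B]\le6M_2+2|v_B-M_2|$. Also $\E\rho(i,i')^2\le4M_2$. Hence
\[
\E\varphi^4\le CmM_2\,\E\varphi^2+C\sqrt{mM_4\,\E\varphi^4},
\]
which gives the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:detect}]
Let $G_a$ be the group of $a$ with $a$ removed. Define
\[
T=\sum_{a,b}\frac1{|G_a||G_b|}\sum_{a'\in G_a}\sum_{b'\in G_b}(x_a-x_{b'})(x_{a'}-x_b),
\]
where $(a,b)$ runs over the pairs in different groups, neither of them a singleton. Then $T\in H_2$, so $\E[hT]=\E[g_mT]\le\sqrt{V_m}\,\|T\|_2$.

Write $T=\sum_{i\ne j}t_{ij}x_ix_j$ with $(t_{ij})$ symmetric. The row sums vanish, because they do for each summand of $T$. We have $|t_{ij}|\le2N/(|G|-1)$ within a group $G$, and $|t_{ij}|\le2$ between groups. So $\sum t_{ij}^2\le12N^2|\cC|$. With $p_k=(m)_k/(N)_k$, expanding the square gives
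\[
\E T^2=2(p_2-2p_3+p_4)\sum t_{ij}^2\le2p_2\sum t_{ij}^2\le24m^2|\cC| .
\]
Thus $\E[hT]\le5m\sqrt{|\cC|V_m}$.

For the lower bound, write $B-b+a'$ for $B$ with $b$ replaced by $a'$. The product $(x_a-x_{b'})(x_{a'}-x_b)$ is nonzero for four patterns of membership. Summing over these,
\[
\E\big[h\,(x_a-x_{b'})(x_{a'}-x_b)\big]=\E\big[\mathbf 1\{a,b\in B,\ a',b'\notin B\}\,\square\big],
\]
where
\begin{align*}
\square&=h(B-b+a')+h(B-a+b')-h(B)-h(B-a-b+a'+b')\\
&\ge\Delta(B,a,b)-2\rho(a,a')-2\rho(b,b').
\end{align*}
Let $\theta_a$ be the fraction of $G_a$ outside $B$, and let $\omega_a$ be the mean distance from $a$ to $G_a$. Both are zero if $G_a$ is empty. Then $\frac1N\sum_a\omega_a\le2\omega(\cC)$. For a uniform pair $(a,b)$ in $B$ we obtain
\[
\frac{\E[hT]}{m(m-1)}\ge\E\big[\theta_a\theta_b\,\Delta(B,a,b)\,\mathbf 1\{b\notin G_a\}\big]-8\omega(\cC).
\]
Pairs in the same group contribute at most $2\E[\rho(a,b)\mathbf 1\{b\in G_a\}]\le4\omega(\cC)$ to $\Delta_m$. If $a$ lies in the group $G$, Chebyshev's inequality gives $\P(\theta_a<1/2\mid a)\le8/|G|$. So $\P(\theta_a<1/2)\le8|\cC|/N$, and likewise for $b$. Since $0\le\Delta\le2D$, the right side above is at least $\Delta_m/4-C\omega(\cC)-CD|\cC|/N$.
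\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
Constants depend only on $d$. Write $z=z_m$ and $\eps=K^{-1/d}$. We may assume $z\ge\sqrt m$. Put
\[
n(t)=\sum_Q\min(1,m\hn(Q)),\qquad U=\max(1,K\eps/z),
\]
where $Q$ runs over the half-open cubes of the lattice $t\mathbb Z^d$.

\emph{Step 1: $n(t)\le Cz/t$ for $t\le1$.} Let $f_Q=(t-\mathrm{dist}(\cdot,Q))_+$. At most $3^d$ of these functions are nonzero at any point, so every sum $\sum\pm f_Q$ is $C$-Lipschitz. Hence $\sum_Q\E|\xi_B(f_Q)|\le Cz$.

All but $2\cdot3^d$ of the cubes satisfy $\hn(f_Q>0)\le1/2$. For such a cube let $k=\min(N\hn(Q),\lfloor N/(4m)\rfloor)$. Pair $k$ indices in $Q$ with $k$ indices at which $f_Q=0$. Exchanging all the pairs preserves the law of $B$. Let $I$ count the paired indices in $B$. Then $\E I=2km/N\le1/2$ and $\E I(I-1)\le(\E I)^2$. So
\[
\P(I=1)\ge\E I-\E I(I-1)\ge km/N\ge\min(m\hn(Q),1/8).
\]
On $\{I=1\}$ the exchange changes $\xi_B(f_Q)$ by $\pm t$. Thus $\E|\xi_B(f_Q)|\ge t\min(1,m\hn(Q))/16$, and Step 1 follows.

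Trivially also $n(t)\le\min(m,Ct^{-d})$ for $t\le1$. We deduce that
\begin{equation}\label{eq:n}
n(\eps)\le CK/U,\qquad\int_{\eps/(2\sqrt d)}^1n(t)\,dt\le Cz(1+\log U).
\end{equation}
For the integral, split at $t=z^{-1/(d-1)}$ if $d\ge2$, and use $n(t)\le C\sqrt{m/t}$ if $d=1$.

\emph{Step 2: groups.} For $0<\lambda\le1$ let $\cC_\lambda$ be the partition into $\lceil\lambda N/m\rceil$-cells. Equal points share a cell, and each cell has mass at least $\lambda/m$. So each cell contributes at least $\lambda$ to $n(\eps)$, and
\begin{equation}\label{eq:count}
|\cC_\lambda|\le CK/(\lambda U).
\end{equation}
Let $u(t)=\frac mN\#\{i:r(y_i)>t\}$. This function is constant on $(0,\eps)$ and vanishes for $t\ge\sqrt d$. By Lemma \ref{lem:cells},
\[
m\,\omega(\cC_\lambda)\le4\int_0^{\sqrt d}u(t)\,dt\le8\int_{\eps/2}^{\sqrt d}u(t)\,dt .
\]
If $r(y_i)>t$, the lattice cube $Q$ of side $t/\sqrt d$ containing $y_i$ has $m\hn(Q)<\lambda$. So $u(t)\le\sum_Q\min(\lambda,m\hn(Q))$, summed over cubes of that side. In particular $u(t)\le C\lambda t^{-d}$. With $b=\lfloor\lambda^{-1/d}\rfloor$, merging $b^d$ cubes at a time also gives $u(t)\le n(bt/\sqrt d)$. Use the latter bound for $t\le\sqrt d/b$ and the former beyond that point. By \eqref{eq:n},
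\begin{equation}\label{eq:width}
m\,\omega(\cC_\lambda)\le\frac Cb\big(z(1+\log U)+1+\log b\big)\le C\lambda^{1/(2d)}(1+\log U)\,z .
\end{equation}

\emph{Step 3.} Apply Lemma \ref{lem:reroute} to $\cC_\lambda$ and Lemma \ref{lem:detect} to $\cC_{\lambda'}$:
\[
z\le Cm\Big(\omega(\cC_\lambda)+\frac{|\cC_\lambda|}N\Big)+\frac C\lambda\Big(\sqrt{|\cC_{\lambda'}|V_m}+m\,\omega(\cC_{\lambda'})+\frac{m|\cC_{\lambda'}|}N\Big).
\]
Take $\lambda=(c_0/(1+\log U))^{2d}$ and $\lambda'=(c_0\lambda/(1+\log U))^{2d}$. For small $c_0$, \eqref{eq:width} shows that the two terms containing $\omega$ sum to at most $z/2$. Any fixed power of $1+\log U$ is at most $CU$. So \eqref{eq:count} gives $|\cC_\lambda|\le CK$ and $|\cC_{\lambda'}|/\lambda^2\le CK$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Write $z=z_m$. We first show that
\begin{equation}\label{eq:tilt}
V_m\ge\alpha^4m\exp\Big(-8-\frac{8z^2}{\alpha^4m}\Big)\qquad\text{if }z\le\alpha^2m/4 .
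\end{equation}
Choose $\lceil\alpha N\rceil$ disjoint pairs $(i_k,i_k')$, with one index from each of the two separated sets. There is a $1$-Lipschitz $f$ equal to $\alpha$ at every $i_k$ and to $0$ at every $i_k'$. Let $\eps_k=x_{i_k}-x_{i_k'}$, and let $I\le m$ count the nonzero $\eps_k$. Then $\E I\ge\alpha m$.

Condition on the number of members of $B$ in each pair and on $B$ outside the pairs. The nonzero $\eps_k$ are then independent fair signs. For $\theta\in[0,1]$, the products $P_\pm=\prod_k(1\pm\theta\eps_k)$ are probability densities. They leave the law of the conditioning variables unchanged and give these signs mean $\pm\theta$. Hence
\[
\E[hP_\pm]\ge\pm\E[\xi_B(f)P_\pm]=\theta\alpha\,\E I/2\ge\theta\alpha^2m/2 .
\]
The average $P=(P_++P_-)/2$ satisfies $\E[Px_i]=\E x_i$ for all $i$, and $\E P^2\le e^{\theta^2m}$. Therefore
\[
\theta\alpha^2m/2-z\le\E[g_mP]\le\sqrt{V_m}\,e^{\theta^2m/2}.
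\]
Take $\theta=2(z+\alpha^2\sqrt m)/(\alpha^2m)$, which is at most one because $m\ge16$. This proves \eqref{eq:tilt}.

If $z^2\le\alpha^4m\log K/16$, then $z\le\alpha^2m/4$ under either hypothesis, and \eqref{eq:tilt} gives $V_m\ge cmK^{-1/2}$. Otherwise $z\ge2C_1\sqrt m$ for $K\ge K_0$, and so $LV_m\ge z^2/(4C_1^2)\ge cm\log K$.
\end{proof}

\end{document}
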